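\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The smallest completable and locally indistinguishable orthogonal product basis has five members}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Xu \emph{et al.} [arXiv:1512.06485] asked how small a completable set of orthogonal product states can be if it is locally indistinguishable in a high-dimensional bipartite system. Their smallest example has eight members. We show that the answer is five in every $m\otimes n$ system with $m,n\geq7$. The five states are explicit, and they remain indistinguishable when the error is only required to tend to zero. Some restriction on the dimensions is necessary: the minimum in $3\otimes n$ is eight for every $n\geq3$. For three or more parties of sufficiently large dimensions, the minimum is four. Finally, we give completable sets of $m+n+O(\sqrt m+\sqrt n)$ states whose only orthogonality-preserving local measurements are trivial on the whole of $m\otimes n$, improving the earlier size $2(m+n)-4$.
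\end{abstract}

\maketitle

\section{Introduction}

Orthogonal product states can be prepared locally, yet local operations and classical communication (LOCC) may fail to identify them. Bennett \emph{et al.} \cite{domino} discovered this with the nine domino states in $3\otimes3$, of which eight already suffice. Unextendible product bases (UPBs) give examples with five states \cite{upb}, and DiVincenzo \emph{et al.} \cite{dmsst} proved that four bipartite orthogonal product states can always be distinguished. A UPB, however, is not part of any complete orthogonal product basis, even after the local spaces are enlarged \cite{upb}. Xu \emph{et al.} \cite{xu} therefore posed the problem of finding the smallest \emph{completable} locally indistinguishable set in a high-dimensional bipartite system.

Zhang \emph{et al.} \cite{zhang} had found such sets with $4d-4$ members in $d\otimes d$. Xu \emph{et al.} \cite{xu} obtained $4p-4$ members in $m\otimes n$ for $3\leq p\leq m\leq n$, and hence eight for $p=3$. By the classification of Feng and Shi \cite{feng}, eight is optimal in $3\otimes3$. Xu and Jiang \cite{xujiang} later gave completable sets of $2(m+n)-4$ states that occupy all the local dimensions. For $q\geq3$ parties, sets of $2q$ states are known \cite{xumulti}. More recently, the local distinguishability of five and six product states has been analyzed through orthogonality graphs \cite{five,six}, and the graphs that guarantee distinguishability have been studied in Refs.~\cite{chordal,kim}. To our knowledge, no completable bipartite example with fewer than eight states has been given.

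Here we solve the problem of Ref.~\cite{xu}: the minimum is five whenever $m,n\geq7$ (Sec.~III). The same method gives the multipartite minimum, four. We then prove that eight remains optimal if one party holds a qutrit, however large the other system is (Sec.~IV). Last, we asymptotically halve the sizes $4d-4$ and $2(m+n)-4$ for sets that force trivial measurements on the entire local spaces (Sec.~V).

\section{Preliminaries}

States are written as unnormalized vectors, often by listing their coordinates. The members of an orthogonal set may be rescaled freely.

\begin{definition}[\cite{dmsst,xu}]
An \emph{orthogonal product basis} (PB) is a set of mutually orthogonal product states. It is \emph{complete} if it spans the whole space, and \emph{completable} if it is contained in a complete PB of the same space. For $3\leq m\leq n$, let $\kappa(m,n)$ be the least size of a completable PB in $m\otimes n$ that LOCC cannot distinguish perfectly.
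\end{definition}

A completable PB stays completable when a local space is enlarged, since the added part has a basis of standard product vectors.

\begin{definition}
For a PB $S$ with equal prior probabilities, $\varepsilon(S)$ is the infimum of the average error probability over all finite LOCC protocols.
\end{definition}

If $\varepsilon(S)>0$, then $S$ cannot be distinguished even by limits of LOCC protocols, which include protocols with unboundedly many rounds \cite{locc}.

We shall use a move from Ref.~\cite{upb}, which we call \emph{merging}. Suppose two members of a complete PB differ on one party only, say $x\otimes y$ and $x'\otimes y$. Then $x\perp x'$, and replacing these two members by
\[
(x+x')\otimes y,\qquad (\|x'\|^2x-\|x\|^2x')\otimes y
\]
gives another complete PB. Our first lemma combines merging with the domino tiling of Ref.~\cite{domino}.

\begin{lemma}\label{double}
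Let $\alpha_i\in\mathbb C^k$ and $\beta_i\in\mathbb C^l$ be nonzero vectors, and let $s_i,t_i$ be numbers with $s_it_i=0$ for every $i$. If
\[
\{(\alpha_i,s_i)\otimes\beta_i\}_i
\quad\text{and}\quad
\{\alpha_i\otimes(\beta_i,t_i)\}_i
\]
are completable PBs in $(k+1)\otimes l$ and $k\otimes(l+1)$, then
\[
\{(\alpha_i,s_i,\alpha_i)\otimes(\beta_i,t_i,\beta_i)\}_i
\]
is a completable PB in $(2k+1)\otimes(2l+1)$. The same holds if the $i$th state in each of the three sets has an additional factor $\gamma_i$ held by a third party.
\end{lemma}

\begin{proof}
Write Alice's space as $L\oplus M\oplus R$, with dimensions $k,1,k$. Write Bob's as $L'\oplus M'\oplus R'$, with dimensions $l,1,l$. The joint space is the orthogonal sum of $M\otimes M'$ and the four blocks on the right below:
\begin{equation}\label{blocks}
\begin{aligned}
\xi_i^1&=(\alpha_i,s_i,0)\otimes(0,0,\beta_i)\in(L\oplus M)\otimes R',\\
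\xi_i^2&=(0,s_i,\alpha_i)\otimes(\beta_i,0,0)\in(M\oplus R)\otimes L',\\
\xi_i^3&=(\alpha_i,0,0)\otimes(\beta_i,t_i,0)\in L\otimes(L'\oplus M'),\\
\xi_i^4&=(0,0,\alpha_i)\otimes(0,t_i,\beta_i)\in R\otimes(M'\oplus R').
\end{aligned}
\end{equation}
In each block the displayed vectors form a copy of one of the two given PBs. Complete the blocks separately and add a product basis of $M\otimes M'$. This gives a complete PB containing all the $\xi_i^h$ as distinct members.

If $t_i=0$, two merges produce
\begin{align*}
\xi_i^1+\xi_i^4&=(\alpha_i,s_i,\alpha_i)\otimes(0,0,\beta_i),\\
\xi_i^2+\xi_i^3&=(\alpha_i,s_i,\alpha_i)\otimes(\beta_i,0,0).
\end{align*}
Otherwise $s_i=0$, and two merges produce
\begin{align*}
\xi_i^1+\xi_i^3&=(\alpha_i,0,0)\otimes(\beta_i,t_i,\beta_i),\\
\xi_i^2+\xi_i^4&=(0,0,\alpha_i)\otimes(\beta_i,t_i,\beta_i).
\end{align*}
In either case a third merge gives the required state. Different values of $i$ use disjoint sets of members, so all the merges can be performed. With a third party, tensor each of the five blocks with that party's space and each $\xi_i^h$ with $\gamma_i$.
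\end{proof}

Our smallest sets admit nontrivial orthogonality-preserving measurements, so the usual test for indistinguishability \cite{walgate,xu} does not apply. The next lemma replaces it. The quantity $\mu_r$ below measures a failure of diagonal dominance, as in the theory of matrices of factor width two \cite{boman}. The interpolation step in the proof adapts an idea of Refs.~\cite{domino,kkb,clmo}.

\begin{lemma}\label{error}
Let $S$ be a PB of $N\geq4$ states $\Psi_i=x_i^1\otimes\cdots\otimes x_i^q$ with real factors, each pair of states being orthogonal on exactly one party. Let $C_r$ be the graph joining distinct $i,j$ when $\langle x_i^r|x_j^r\rangle\neq0$. Suppose that every $C_r$ is a cycle of length $N$ and that
\[
\mu_r:=2\sum_{ij\in C_r}|\langle x_i^r|x_j^r\rangle|-\sum_i\|x_i^r\|^2>0,
\]
where each edge is counted once. With $\nu=\max_i\|\Psi_i\|^2$,
\begin{equation}\label{bound}
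\sqrt{\varepsilon(S)}\geq\frac{2}{N(N-1)\nu}\prod_{r=1}^q\frac{\mu_r}{8}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: local operators.} For an operator $A\geq0$ of party $r$, put $A_{ij}=\langle x_i^r|A|x_j^r\rangle$. For an edge $ij$, let $\sigma_{ij}$ be the sign of $\langle x_i^r|x_j^r\rangle$. Define
\begin{align*}
w_r(A)&=2\sum_{ij\in C_r}\sigma_{ij}\operatorname{Re}A_{ij}-\sum_iA_{ii},\\
\delta_r(A)&=\sum_{i<j,\ ij\notin C_r}|A_{ij}|.
\end{align*}
Fix an edge $e$ of $C_r$. The other edges form a path, so there are signs $\tau_i$ with $\tau_i\tau_j=-\sigma_{ij}$ on all of them. Hence
\[
0\leq\sum_{i,j}\tau_i\tau_jA_{ij}\leq-w_r(A)+4|A_e|+2\delta_r(A).
\]
Call $A$ \emph{admissible} if $4\delta_r(A)\leq w_r(A)$, and \emph{tight} if equality holds. An admissible $A$ thus satisfies
\begin{equation}\label{edge}
|A_e|\geq w_r(A)/8\geq0\qquad(e\in C_r).
\end{equation}
The identity is admissible, with $w_r(I)=\mu_r$.

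For a product $E=A_1\otimes\cdots\otimes A_q$ of positive semidefinite operators, set
\[
W=2\prod_r\frac{w_r(A_r)}8,\qquad D=\sum_{i<j}|\langle\Psi_i|E|\Psi_j\rangle|.
\]
Suppose all the factors are admissible and $A_r$ is tight. A pair that is not an edge of $C_r$ is an edge of every other cycle, so (\ref{edge}) gives
\begin{equation}\label{tight}
D\geq\delta_r(A_r)\prod_{r'\neq r}\frac{w_{r'}(A_{r'})}8=W.
\end{equation}

\emph{Step 2: the protocol tree.} A finite LOCC protocol is a tree in which each node carries a product operator $E$ as above, the POVM element for reaching that node. At the root all factors are identities. When party $r$ measures, its factor splits as $A_r=\sum_kA_r^k$ among the children, and the other factors are unchanged. For a node, define
\[
F=\sum_\ell\sum_{i<j}\sqrt{\langle\Psi_i|E_\ell|\Psi_i\rangle\langle\Psi_j|E_\ell|\Psi_j\rangle},
\]
where $\ell$ runs over the leaves of its subtree. Since $E=\sum_\ell E_\ell$, the triangle and Cauchy--Schwarz inequalities give $F\geq D$.

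We claim that $F\geq W$ at every node whose factors are all admissible. The proof is by induction from the leaves. At a leaf, positivity and (\ref{edge}) give
\[
\prod_i(A_r)_{ii}\geq\prod_{e\in C_r}|(A_r)_e|\geq[w_r(A_r)/8]^N.
\]
The arithmetic--geometric mean inequality then yields
\[
F\geq\binom N2\Big(\prod_i\langle\Psi_i|E|\Psi_i\rangle\Big)^{1/N}\geq\binom N2\frac W2\geq W.
\]

Now consider a node at which party $r$ measures. If $D\geq W$, the claim follows from $F\geq D$. So assume $D<W$. By (\ref{tight}), $A_r$ is not tight. Write $F_k,D_k,W_k$ for the values at child $k$. If $A_r^k$ is admissible, then $F_k\geq W_k$ by induction.

If it is not, the continuous function $(w_r-4\delta_r)(A_r^k+tA_r)$ is negative at $t=0$ and positive for large $t$. Hence $A_r^k+tA_r$ is tight for some $t>0$. Apply (\ref{tight}) with this operator as the $r$th factor. As $W$ is linear and $D$ is sublinear in that factor,
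\[
W_k+tW\leq D_k+tD\leq F_k+tW.
\]
So $F_k\geq W_k$ in this case too. Summing over $k$ proves the claim. In particular, $F\geq2\prod_r(\mu_r/8)$ at the root.

\emph{Step 3: the error.} Let $p(\ell|i)$ be the probability of leaf $\ell$ on the $i$th state. Let $\epsilon_i$ be the error probability on that state, and $\epsilon$ the average of the $\epsilon_i$. Separate the leaves that answer $i$ from the rest and apply Cauchy--Schwarz to each part. For $i\neq j$ this gives
\[
\sum_\ell\sqrt{p(\ell|i)p(\ell|j)}\leq\sqrt{\epsilon_j}+\sqrt{\epsilon_i}.
\]
At the root, therefore,
\[
F\leq\nu(N-1)\sum_i\sqrt{\epsilon_i}\leq\nu N(N-1)\sqrt\epsilon .
\]
Together with Step 2, this proves (\ref{bound}).
\end{proof}

\section{Local indistinguishability of the smallest completable product bases}

This section gives the five bipartite states and then their multipartite counterpart.

\begin{theorem}\label{main}
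Let $m,n\geq7$. In the first seven coordinates of each local space, put
\begin{equation}\label{a}
\begin{aligned}
a_0&=(1,1,1,\ 0,\ 1,1,1),\\
a_1&=(0,1,0,\ 0,\ 0,1,0),\\
a_2&=(-1,1,0,\ 1,\ -1,1,0),\\
a_3&=(-1,0,1,\ -1,\ -1,0,1),\\
a_4&=(0,0,1,\ 0,\ 0,0,1).
\end{aligned}
\end{equation}
The five states
\begin{equation}\label{fivestates}
\psi_i=a_i\otimes a_{2i},\qquad i\in\mathbb Z_5,
\end{equation}
form a completable PB in $m\otimes n$. Every LOCC protocol for distinguishing them has average error at least $6400^{-2}$.
\end{theorem}

\begin{proof}
All indices are taken modulo 5.

\emph{Indistinguishability.} From (\ref{a}), $a_i\perp a_{i+2}$ for every $i$. Rescale by setting
\[
(x_0,\ldots,x_4)=(a_0,2a_1,a_2,a_3,2a_4).
\]
For $i=0,\ldots,4$ we then have
\[
\|x_i\|^2=6,8,5,5,8,\qquad\langle x_i|x_{i+1}\rangle=4,4,1,4,4.
\]
Thus, for the states $\Psi_i=x_i\otimes x_{2i}$, Alice's graph joins $i$ to $i\pm1$ and Bob's joins $i$ to $i\pm2$. These are complementary five-cycles, so each pair of states is orthogonal on exactly one party. Lemma~\ref{error} applies with $\mu_1=\mu_2=34-32=2$ and $\nu=40$. It gives
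\[
\sqrt\varepsilon\geq\frac{2}{20\cdot40}\cdot\frac1{16}=\frac1{6400}.
\]

\emph{Completability.} It suffices to treat $m=n=7$. Write $a_i=(u_i,s_i,u_i)$ with $u_i\in\mathbb C^3$, and let $\tilde u_i=(u_i,s_i)$. Note that $u_i\perp u_{i\pm2}$. The vectors
\begin{align*}
f_{12}&=(-1,1,0,1),&f_{01}&=(1,2,0,-1),\\
f_{40}&=(1,0,2,1),&f_{34}&=(-1,0,1,-1)
\end{align*}
form an orthogonal basis of $\mathbb C^4$, and
\begin{equation}\label{path}
\begin{gathered}
\tilde u_2=f_{12},\qquad \tilde u_3=f_{34},\qquad 2\tilde u_0=f_{40}+f_{01},\\
3\tilde u_1=f_{01}+f_{12},\qquad 3\tilde u_4=f_{34}+f_{40}.
\end{gathered}
\end{equation}
Let $h\in\{2,3\}$. For each of the four vectors $f_{i,i+1}$, the vectors $u_{hi}$ and $u_{h(i+1)}$ are orthogonal. With their cross product they form an orthogonal basis of $\mathbb C^3$. Tensoring each $f_{i,i+1}$ with its basis gives a complete PB of $4\otimes3$. By (\ref{path}), three merges on disjoint pairs turn it into one that contains all five states $\tilde u_i\otimes u_{hi}$.

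The case $h=2$ shows that $\{\tilde u_i\otimes u_{2i}\}$ is completable. The case $h=3$, with the parties exchanged, shows the same for $\{u_{3j}\otimes\tilde u_j\}=\{u_i\otimes\tilde u_{2i}\}$. Finally, $s_i\neq0$ only for $i=2,3$, whereas $s_{2i}\neq0$ only for $i=1,4$. Lemma~\ref{double}, with $\alpha_i=u_i$, $\beta_i=u_{2i}$ and $t_i=s_{2i}$, now gives a complete PB of $7\otimes7$ containing (\ref{fivestates}).
\end{proof}

Up to signs, the states $u_i\otimes u_{2i}$ are the $3\otimes3$ UPB in Corollary~3 of Ref.~\cite{xu}, a form of the Tiles UPB \cite{upb}. Adding the coordinate $s_i$ on either side cancels one overlap and makes that set completable. In (\ref{a}), a single such coordinate serves two copies of the UPB vectors. It is enough to complete every block of (\ref{blocks}), but too small to make $\mu_r$ nonpositive.

Any bipartite PB with at most four members is locally distinguishable \cite{dmsst}; this also follows from Lemma~\ref{rays} below. Adding members of the completion to (\ref{fivestates}) preserves both completability and indistinguishability. We obtain the following.

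\begin{corollary}
For $7\leq m\leq n$, a completable and locally indistinguishable PB with $N$ members exists in $m\otimes n$ if and only if $5\leq N\leq mn$. In particular, $\kappa(m,n)=5$.
\end{corollary}

For three parties we start instead from the Shifts UPB \cite{upb}.

\begin{theorem}\label{multi}
Let $p_0=(1,0)$, $p_1=(1,1)$, $p_2=(0,1)$ and $p_3=(-1,1)$. Put $c_i=(p_i,\theta_i,p_i)$, where $\theta_0=\theta_3=1$ and $\theta_1=\theta_2=0$. The four states
\begin{equation}
\begin{aligned}
\phi_0&=c_0\otimes c_2\otimes p_0,&\phi_1&=c_1\otimes c_0\otimes p_1,\\
\phi_2&=c_2\otimes c_3\otimes p_3,&\phi_3&=c_3\otimes c_1\otimes p_2
\end{aligned}
\end{equation}
form a completable PB $S$ in $5\otimes5\otimes2$ with $\varepsilon(S)>0$.
\end{theorem}

\begin{proof}
Among the $c_i$, and among the $p_i$, exactly the index pairs $02$ and $13$ are orthogonal. So the pairs of states that are orthogonal on the three parties are $\{02,13\}$, $\{01,23\}$ and $\{03,12\}$, respectively. Each $C_r$ is therefore a four-cycle.

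On the first two parties use the rescaled vectors $c_0,2c_1,3c_2,c_3$. Their squared norms are $3,16,18,5$, and their cyclically consecutive inner products are $4,12,6,-1$. Hence $\mu_1=\mu_2=46-42=4$. For the third party, $\mu_3=8-6=2$. Lemma~\ref{error} gives $\varepsilon(S)>0$.

For completability, put $\tilde p_i=(p_i,\theta_i)$ and use the orthogonal basis
\[
g_{01}=(1,0,1),\quad g_{12}=(1,2,-1),\quad g_{23}=(-1,1,1).
\]
It satisfies $\tilde p_0=g_{01}$, $2\tilde p_1=g_{01}+g_{12}$, $3\tilde p_2=g_{12}+g_{23}$ and $\tilde p_3=g_{23}$.

In the four states, replace $c_i$ by $\tilde p_i$ on one of the first two parties and by $p_i$ on the other. Each $g_{i,i+1}$ then occurs in two states, which are orthogonal on one of the two remaining qubits. Two orthogonal product states $x\otimes y$ and $x^\perp\otimes z$ of two qubits are completed by $x\otimes y^\perp$ and $x^\perp\otimes z^\perp$. Doing this for each $g_{i,i+1}$ and merging twice shows that the modified set is completable, for either choice of party.

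The middle coordinate is nonzero only in $\phi_0,\phi_3$ for the first party, and only in $\phi_1,\phi_2$ for the second. Lemma~\ref{double} therefore applies.
\end{proof}

Further parties can be given the fixed state $|0\rangle$. This preserves completability, and it preserves indistinguishability because the third party could simulate them. Conversely, any multipartite PB with at most three members is locally distinguishable \cite{dmsst}.

\begin{corollary}
Let $q\geq3$, $d_1,d_2\geq5$ and $d_3\geq2$. The smallest completable and locally indistinguishable PB in $d_1\otimes\cdots\otimes d_q$ has exactly four members.
\end{corollary}

\section{Local distinguishability of completable product bases in $3\otimes n$}

We next show that enlarging only one party of $3\otimes3$ does not lower the minimum. By the \emph{rays} of a bipartite PB we mean its distinct vectors on Alice's side, up to scalars, represented by unit vectors. Call a ray $x$ \emph{removable} if the rays not orthogonal to $x$ are pairwise nonorthogonal. Part (i) below is the elimination step that underlies the chordal graph criterion of Ref.~\cite{chordal}.

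\begin{lemma}\label{rays}
(i) If a PB has a removable ray, LOCC can either identify the state or reduce the problem to a PB with fewer rays. (ii) A PB with at most four rays is locally distinguishable.
\end{lemma}

\begin{proof}
(i) Alice measures $\{|x\rangle\langle x|,I-|x\rangle\langle x|\}$. The states compatible with the first outcome are pairwise orthogonal on Bob's side, so he can finish. For the same reason, distinct states $a\otimes b$ and $a'\otimes b'$ satisfy $\langle a|x\rangle\langle x|a'\rangle\langle b|b'\rangle=0$. The second outcome therefore preserves orthogonality, and it eliminates the ray $x$.

(ii) Use induction on the number of rays. If none is removable, then every vertex of their nonorthogonality graph has two nonadjacent neighbors. On at most four vertices, this forces a four-cycle $x_1x_2x_3x_4$. Bob's vectors paired with $x_1,x_3$ are then orthogonal to those paired with $x_2,x_4$. He separates the two groups without disturbance, leaving two rays.
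\end{proof}

\begin{lemma}\label{commute}
For a complete PB of $3\otimes n$, let $Q_x$ project onto the span of Bob's vectors paired with the ray $x$, with $Q_x=0$ if $x$ does not occur. The projectors $Q_x$ commute.
\end{lemma}

\begin{proof}
We have $\sum_v|v\rangle\langle v|\otimes Q_v=I$. Also, $Q_xQ_y=0$ for distinct nonorthogonal rays. It remains to treat $x\perp y$. Extend these to an orthonormal basis $x,y,z$ of $\mathbb C^3$. Taking Alice's $z,z$ matrix element gives $\sum_v|\langle z|v\rangle|^2Q_v=I$. The product $Q_xQ_vQ_y$ vanishes unless $v\in\{x,y,z\}$, so
\[
Q_xQ_zQ_y=Q_xQ_y,\qquad Q_zQ_xQ_y=Q_zQ_y,
\]
the second identity following by symmetry. For any $b$, each of $Q_xQ_yb$ and $Q_zQ_yb$ is thus an orthogonal projection of the other, so they are equal. Hence $Q_xQ_y=Q_zQ_y$ for every ordering of $x,y,z$. These identities and their adjoints give
\[
Q_xQ_y=Q_zQ_y=Q_zQ_x=Q_yQ_x.\qedhere
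\]
\end{proof}

\begin{theorem}
Every completable PB with at most seven members in $3\otimes n$ is locally distinguishable. Consequently $\kappa(3,n)=8$ for all $n\geq3$.
\end{theorem}

\begin{proof}
Fix a completion of the PB, and a common orthonormal eigenbasis of its projectors $Q_x$. We first observe:

$(*)$ States $y\otimes b_y$ with distinct rays $y$ and with $Q_yb_y=b_y$ are locally distinguishable.

Indeed, let Bob measure in the common eigenbasis. Two rays $y,y'$ compatible with the same outcome satisfy $Q_yQ_{y'}\neq0$. They are therefore orthogonal, and Alice can finish.

By Lemma~\ref{rays}, we may assume that the given PB has at least five rays. Then at most two rays are \emph{repeated}, that is, occur in more than one of its members. Let $\Pi$ project onto the sum of the ranges of $Q_x$ over the repeated rays, and let Bob measure $\{\Pi,I-\Pi\}$.

Since $\Pi$ commutes with every $Q_y$, each surviving state still has the form $y\otimes b$ with $Q_yb=b$. States on repeated rays are fixed by $\Pi$. So orthogonality is preserved, and $(*)$ applies after the outcome $I-\Pi$. After the outcome $\Pi$, each surviving nonrepeated ray $y$ has $Q_yQ_x\neq0$, and hence $y\perp x$, for some repeated $x$. There are three cases.

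(a) There is one repeated ray $x$. Alice separates $x$ from $x^\perp$ without disturbance. Then either Bob finishes alone or $(*)$ applies.

(b) There are two nonorthogonal repeated rays $x,x'$. Then $Q_xQ_{x'}=0$. Bob measures $\{Q_x,Q_{x'}\}$, and each outcome leads to case (a).

(c) There are two orthogonal repeated rays $x,x'$. There are at most three other rays, and each is nonorthogonal to at most one of $x,x'$. So one of $x,x'$ is nonorthogonal to at most one other ray, and is removable. Eliminating it leaves at most four rays, and Lemma~\ref{rays} finishes the protocol.

Thus $\kappa(3,n)\geq8$. The eight domino states, which are completable and locally indistinguishable in $3\otimes n$ \cite{domino,xu}, give equality.
\end{proof}

\section{Local stability of small completable product bases}

A PB is \emph{locally stable} \cite{stable} if every local POVM element that preserves the orthogonality of its members is proportional to the identity on the whole local space. This implies local indistinguishability \cite{walgate}, and it is the property proved in Theorem~1 of Ref.~\cite{xu} when $p=m=n$. The states (\ref{fivestates}) do not have it. We now reduce the known sizes under this stronger requirement as well.

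For $d\geq5$, let $X_d$ be a smallest subset of $\mathbb Z_d$ with $X_d-X_d=\mathbb Z_d$. Two subsets with this property are $\{0,\ldots,\lfloor d/2\rfloor\}$ and $\{0,\ldots,k-1\}\cup\{k,2k,\ldots,k^2\}$, where $k=\lceil\sqrt{d/2}\,\rceil$. Hence
\begin{equation}\label{cover}
|X_d|\leq\min\{d-2,\ \sqrt{2d}+2\}.
\end{equation}
Let $|\chi_r^d\rangle=\sum_{j=0}^{d-1}e^{2\pi\mathrm i rj/d}|j\rangle$. By (\ref{cover}), there is a unit vector $|\eta_d\rangle$ orthogonal to $|0\rangle$ and to all $|\chi_r^d\rangle$ with $r\in X_d$.

\begin{theorem}
For $m,n\geq5$, the states
\begin{equation}\label{stableset}
\begin{aligned}
&|i\rangle|0\rangle\quad(1\leq i<m),&&|\chi_r^m\rangle|\eta_n\rangle\quad(r\in X_m),\\
&|\eta_m\rangle|j\rangle\quad(1\leq j<n),&&|0\rangle|\chi_r^n\rangle\quad(r\in X_n)
\end{aligned}
\end{equation}
form a completable and locally stable PB in $m\otimes n$. Its size $m+n-2+|X_m|+|X_n|$ is at most
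\[
\min\{2(m+n)-6,\ m+n+\sqrt{2m}+\sqrt{2n}+2\}.
\]
\end{theorem}

\begin{proof}
Let $L,L'$ be spanned by $|\eta_m\rangle,|\eta_n\rangle$. Let $R,R'$ be spanned by the vectors $|0\rangle$, and let $M,M'$ be the remaining orthogonal complements. The four families in (\ref{stableset}) lie in the four blocks of the decomposition used in (\ref{blocks}). Each family is orthogonal, and each block has a one-dimensional factor. So every family can be completed within its block. Adding a product basis of $M\otimes M'$ completes the whole set.

Let $E$ be an orthogonality-preserving POVM element of Alice. Pairs of states $|i\rangle|0\rangle$ give $\langle i|E|i'\rangle=0$ for distinct $i,i'\geq1$. The pair $|i\rangle|0\rangle$, $|0\rangle|\chi_r^n\rangle$ gives $\langle i|E|0\rangle=0$. So $E$ is diagonal. Since $X_m-X_m=\mathbb Z_m$, pairs of states $|\chi_r^m\rangle|\eta_n\rangle$ give
\[
\sum_{j=0}^{m-1}\langle j|E|j\rangle e^{2\pi\mathrm i tj/m}=0\qquad(1\leq t<m).
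\]
Hence the diagonal is constant.

Now let $E$ be such an element of Bob. Pairs of states $|\eta_m\rangle|j\rangle$ give $\langle j|E|j'\rangle=0$ for distinct $j,j'\geq1$. Choose $i\geq1$ with $\langle\eta_m|i\rangle\neq0$. The pair $|\eta_m\rangle|j\rangle$, $|i\rangle|0\rangle$ gives $\langle j|E|0\rangle=0$. The states $|0\rangle|\chi_r^n\rangle$ then force a constant diagonal as before. The size bound follows from (\ref{cover}).
\end{proof}

\section{Conclusion}

In large enough dimensions, requiring completability does not increase the number of product states needed for local indistinguishability. The minimum is five for two parties of dimensions at least seven, and four for three or more parties once the system contains $5\otimes5\otimes2$. Both values persist when the error is allowed to tend to zero. If one of two parties holds a qutrit, the eight states of Refs.~\cite{domino,xu} are optimal.

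Two questions remain open. For $4\leq m\leq6$ we know only that $5\leq\kappa(m,n)\leq8$. For completable locally stable sets we have lowered the size to $m+n+O(\sqrt m+\sqrt n)$, but we do not claim that this is optimal.

\end{document}
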